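\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\title{Sketching Trimmed Statistics One Rank at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin, Nguyen, and Woodruff (PODS 2026) on sketching the $F_p$ moment of the $k$ largest coordinates of a frequency vector $\bx$. It states that for $p\in[0,2]$, a linear sketch of $\poly(\log n/\eps)$ bits gives a $(1\pm\eps)$-approximation whenever the $k$-th largest magnitude $a_k$ satisfies $a_k^2\ge(\eps/\log n)^c\,\|\bx_{-k}\|_2^2/k$. We estimate the $j$-th largest magnitude for each $j$ by one order statistic of a subsampled Count-Sketch, and add the $p$-th powers. The analysis uses no level sets, needs only pairwise independence, and gives a bound of $O(\eps^{-c-4}\log^{c+5}n)$ bits. The same argument covers $p>2$, and shows that their guarantee for the trimmed-$k$ moment holds with no assumption on the tail.
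\end{abstract}

\section{Introduction}

A turnstile stream describes a vector $\bx\in\Z^n$ by a sequence of increments and decrements, and an algorithm must answer questions about $\bx$ in far less space than it takes to store it. The frequency moments $F_p=\sum_i|x_i|^p$ have been a standard such question since Alon, Matias, and Szegedy~\cite{AMS}.

Lin, Nguyen, and Woodruff~\cite{LNW} considered moments restricted to a range of ranks. Let $a_1\ge\dots\ge a_n$ be the magnitudes of the coordinates, and let $\bx_{-k}$ be $\bx$ with its $k$ largest coordinates set to zero. The \emph{top-$k$ $F_p$ moment} is $\sum_{j\le k}a_j^p$, and the \emph{trimmed-$k$ $F_p$ moment} omits the largest and the smallest $k$ coordinates. Their main theorem~\cite[Theorem~4.1]{LNW} gives, for $p\in[0,2]$, a linear sketch of $\poly(\log n/\eps)$ bits that approximates the top-$k$ moment within a factor $1\pm\eps$, provided that
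\begin{equation}\label{eq:cond}
a_k^2\ \ge\ (\eps/\log n)^c\cdot\frac{\|\bx_{-k}\|_2^2}{k}
\end{equation}
for a constant $c$.

Their proof groups the coordinates by value into level sets with random boundaries. It separates the level sets that contribute from those that do not, searches for a sampling rate for each one, and compares residual norms across levels using a second partition by value. Since the statistic is defined by ranks, one may ask:
\begin{quote}
\emph{Can the top-$k$ moment be estimated term by term, without ever grouping the coordinates by value?}
\end{quote}
It can, and the resulting proof is about a page long.

\subsection{Our Contributions}

\paragraph{A short proof of the top-$k$ theorem.}
Theorem~\ref{thm:topk} proves the theorem of~\cite{LNW} for all $p\in[0,2]$ and all $k$. The proof consists of one probabilistic lemma about a single rank, one elementary inequality, and a summation. Beyond the inequalities of Markov, Chebyshev, and Chernoff, it uses only the point-query guarantee of Count-Sketch.

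The sketch is also smaller. Each Count-Sketch has $O(\eps^{-c-4}\log^{c+1}n)$ buckets per row, and we repeat the construction $O(\log n)$ times. The analysis in~\cite{LNW} uses $(\log n/\eps)^{c+9}$ buckets, and a remark there outlines how to lower that exponent by about three. All our hash functions are pairwise independent, so no pseudorandom generator is needed.

\paragraph{Trimmed moments and $p>2$.}
The same two lemmas give the trimmed-$k$ guarantee of~\cite[Theorem~5.1]{LNW}, and show that it does not require condition~\eqref{eq:cond}. Replacing the elementary inequality gives their upper bounds for $p>2$. We do not revisit their lower bounds or applications.

\subsection{Extended Related Work}

Table~\ref{tab} lists the bounds for $p\le2$. The problem and condition~\eqref{eq:cond} are from~\cite{LNW}, whose proof is the only earlier one we know for this theorem. Their overview first treats the case where the top $k$ coordinates are equal, by sampling at rate about $1/(\eps^2k)$ and running Count-Sketch. We apply that step at every rank. Earlier, B{\l}asiok, Braverman, Chestnut, Krauthgamer, and Yang~\cite{BBCKY} sketched the top-$k$ norm ($p=1$) as a special case of symmetric norms, also through level sets.

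\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Reference & Statistic & Assumption & Bits\\
\midrule
\cite{BBCKY} & top-$k$, $p=1$ & none & $(n/k)\,\poly(\log n/\eps)$\\
\cite{LNW} & top-$k$ and trimmed-$k$ & \eqref{eq:cond} & $\poly(\log n/\eps)$\\
Theorem~\ref{thm:topk} & top-$k$ & \eqref{eq:cond} & $O(\eps^{-c-4}\log^{c+5}n)$\\
Theorem~\ref{thm:trim} & trimmed-$k$ & none & $O(\eps^{-4}\log^{5}n)$\\
\bottomrule
\end{tabular}
\caption{Sketches for $p\in[0,2]$. The trimmed-$k$ guarantees include an additive error term.}
\label{tab}
\end{table}

Our data structure is a standard one. Running a heavy hitter sketch on geometrically subsampled streams goes back to Indyk and Woodruff~\cite{IW}, and Braverman and Ostrovsky~\cite{BO} gave a recursive version for sums of the form $\sum_ig(x_i)$. Estimating a quantile by an order statistic of a sample is classical~\cite{MRL}, and quantiles with relative rank error have been studied since Gupta and Zane~\cite{GZ,ZLXKW,CKLTV}. In those works the values being ranked are seen exactly.

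The closest precedent for our rank estimator is due to Mathieu and de Rougemont~\cite{MR}. To test the frequency distribution of a stream, they subsample the universe at a rate suited to each target rank and read the rescaled rank from a SpaceSaving table. Lemma~\ref{lem:rank} is a turnstile analogue with an $\ell_2$ error bound. Finally, the inequality $a_i^2\le a_j^{2-p}a_i^p$ for $i\ge j$ is the usual way to bound an $\ell_2$ tail by $\ell_p$ mass (see, e.g., \cite{JST}), and a form of it appears in~\cite[Lemma~4.3]{LNW}. Our contribution is to show that rank estimates can simply be summed, with the noise charged to a harmonic series.

\subsection{Road Map}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:topk} contains the whole proof of the main theorem. Sections~\ref{sec:trim} and~\ref{sec:large} treat the trimmed-$k$ moment and $p>2$.

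\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We assume $n\ge2$ and take logarithms in base $2$. For a vector $\by$, let $y_{(r)}$ be its $r$-th largest magnitude, so that $a_j=x_{(j)}$. For real $s\in(0,n]$ we write $a_s=a_{\lceil s\rceil}$. As usual $0^0=0$, so $F_0$ counts nonzero coordinates. Let $H=\sum_{j\le n}1/j=O(\log n)$. ``With high probability'' means with probability at least $1-n^{-C}$ for any prescribed constant $C$.

\paragraph{Turnstile streams and linear sketches.}
As in~\cite{LNW}, the coordinates are integers of magnitude at most $\poly(n)$. A linear sketch stores the image of $\bx$ under a random matrix chosen independently of $\bx$, and can therefore be maintained in one pass. Our space bounds include the random seeds.

\paragraph{Count-Sketch.}
We use the following guarantee of Charikar, Chen, and Farach-Colton.

\begin{fact}[\cite{CCF}]\label{fact:cs}
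For every integer $B\ge1$ there is a linear sketch with entries in $\{0,\pm1\}$, $O(B\log n)$ counters, and $O(\log^2n)$ random bits that, for each fixed $\by\in\Z^n$, returns $\hat\by$ with
\[
\|\hat\by-\by\|_\infty^2\le\|\by_{-B}\|_2^2/B
\]
with probability at least $0.96$.
\end{fact}

We recall the reason. If $B\ge n$, store $\by$. Otherwise hash the coordinates into at least $8B$ buckets, with pairwise independent locations and signs. A given coordinate collides with one of the $B$ largest with probability at most $1/8$. The noise from the others has second moment at most $\|\by_{-B}\|_2^2/(8B)$, so it exceeds the stated error with probability at most $1/8$. Now take the median of $O(\log n)$ rows.

\paragraph{Subsampling.}
To \emph{subsample at rate $2^{-\ell}$}, where $0\le\ell\le\lceil\log n\rceil$, draw a pairwise independent hash function $h:[n]\to\{0,1\}^\ell$ and zero out every coordinate $i$ with $h(i)\ne0^\ell$. The other indices \emph{survive}. This is a linear map with an $O(\log n)$-bit seed.

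\section{Technical Overview}\label{sec:overview}

A level-set algorithm fixes a value and asks how many coordinates are close to it. This causes two difficulties. The right sampling rate depends on the unknown answer, and a small amount of noise can move many coordinates across a boundary.

We fix a rank $j$ and ask for the value there, and both difficulties disappear. The right rate is $q\approx1/(\eps^2j)$, which is known in advance. An order statistic moves by no more than the $\ell_\infty$ norm of the noise, so there are no boundaries to protect. We read the Count-Sketch of the sample at a rank slightly below $qj$ and obtain an estimate $b_j$. It is close to a value $v_j$ that is at least $a_j$ and whose rank is nearly $j$, with squared error a small multiple of $\|\bx_{-j}\|_2^2/j$.

Let $T$ be the top-$k$ moment. The rank errors stretch the sorted vector by a factor $1+O(\eps)$, so they increase $T$ by at most that factor. For the noise, condition~\eqref{eq:cond} gives
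\[
\|\bx_{-j}\|_2^2\le\poly(\log n/\eps)\cdot a_j^{2-p}\,T\qquad\text{for every }j\le k.
\]
The factor $a_j^{2-p}$ cancels when we pass from squares to $p$-th powers. So, apart from a small relative error, the $j$-th term is off by a small multiple of $T/j$. Some terms may be estimated poorly, but we need not identify them, because these bounds sum to a small multiple of $T\log n$.

\section{\texorpdfstring{$F_p$ Moment of the Top-$k$ Frequencies for $p\in[0,2]$}{Fp Moment of the Top-k Frequencies}}\label{sec:topk}

\begin{theorem}[Top-$k$ moment, $0\le p\le2$]\label{thm:topk}
Let $\bx\in\Z^n$, $p\in[0,2]$, $1\le k\le n$, $\eps\in(0,1)$, and $K\ge1$. Suppose that
\begin{equation}\label{eq:K}
\|\bx_{-k}\|_2^2\le K\,k\,a_k^2 .
\end{equation}
Then a linear sketch of $O(K\eps^{-4}\log^5n)$ bits gives a $(1\pm\eps)$-approximation of $\sum_{j=1}^ka_j^p$ with high probability.
\end{theorem}

\begin{remark}
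Condition~\eqref{eq:cond} is~\eqref{eq:K} with $K=(\log n/\eps)^c$, where we may assume $c\ge0$. Since $k=0$ gives an empty sum, this is the full statement of~\cite[Theorem~4.1]{LNW}. Every vector satisfies~\eqref{eq:K} with $K=n/k$, so no assumption is needed when $k\ge n/\poly(\log n)$.
\end{remark}

Algorithm~\ref{alg:rank} produces an estimate $b_j$ for every rank $j$. Our estimate of the top-$k$ moment will be $\sum_{j\le k}b_j^p$.

\begin{algorithm}[h]
\caption{Rank-Estimator ($\eta,\delta\in(0,1)$)}
\label{alg:rank}
\begin{algorithmic}[1]
\STATE $M\leftarrow100/\eta^2$ and $B\leftarrow\lceil50M/\delta\rceil$.
\FOR{each of an odd number $\Theta(\log n)$ of independent copies}
\STATE For each rate $q\in\{1,1/2,\dots,2^{-\lceil\log n\rceil}\}$, subsample $\bx$ at rate $q$ and maintain a Count-Sketch of the result, with parameter $B$ and fresh randomness.
\STATE Given a rank $j\in[n]$, take the largest rate $q$ with $qj\le2M$, and let $\hat\by$ be the Count-Sketch estimate at that rate. Answer $\hat y_{(r)}$, where $r=\lceil(1-\eta/2)qj\rceil$.
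\ENDFOR
\STATE \textbf{Return} the median $b_j$ of the answers for rank $j$.
\end{algorithmic}
\end{algorithm}

The algorithm is a linear sketch made of $O(\log^2n)$ Count-Sketches. Each has $O(B\log n)$ counters of $O(\log n)$ bits, for a total of $O(\eta^{-2}\delta^{-1}\log^4n)$ bits. An update changes $O(\log^3n)$ counters. We can find $\hat y_{(r)}$ within the same space by scanning the $n$ estimates and keeping the $r\le\lceil2M\rceil$ largest.

\begin{lemma}\label{lem:rank}
With high probability, for every $j\in[n]$ there is a number $v_j$ such that
\begin{equation}\label{eq:rank}
a_j\le v_j\le a_{(1-\eta)j}
\qquad\text{and}\qquad
(b_j-v_j)^2\le\delta\,\|\bx_{-j}\|_2^2/j .
\end{equation}
\end{lemma}

\begin{proof}
Relabel the coordinates so that $|x_i|=a_i$. Fix $j$ and one copy, and let $\by$ be the subsampled vector at the chosen rate $q$. Note that $q=1$ or $qj>M$.

Let $X$ count the survivors $i\le j$, and let $X'$ count the survivors $i<(1-\eta)j$. Then $\E X=qj$ and $\E X'<(1-\eta)qj$, and both variances are at most $q(1-q)j$. By Chebyshev's inequality, each count deviates from its mean by more than $\eta qj/2$ with probability at most $4(1-q)/(\eta^2qj)\le0.04$. By Markov's inequality, $\sum_{i>j}y_i^2>25q\|\bx_{-j}\|_2^2$ with probability at most $0.04$. Count-Sketch fails with probability at most $0.04$. With probability at least $0.84$ none of these four events occurs, and we assume this.

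Then $X'<(1-\eta/2)qj\le X$, so $X'<r\le X$. The $r$-th survivor therefore has its index in $[(1-\eta)j,\,j]$, which gives $a_j\le y_{(r)}\le a_{(1-\eta)j}$. Also $X\le2qj\le B$, so $\|\by_{-B}\|_2^2\le\sum_{i>j}y_i^2$. Order statistics are $1$-Lipschitz in the $\ell_\infty$ norm, hence
\[
(\hat y_{(r)}-y_{(r)})^2\le\|\hat\by-\by\|_\infty^2\le\frac{25q\,\|\bx_{-j}\|_2^2}{B}\le\frac{\delta\,\|\bx_{-j}\|_2^2}{j}.
\]
So each copy, with probability at least $0.84$, answers within distance $\sqrt{\delta/j}\,\|\bx_{-j}\|_2$ of the fixed interval $[a_j,a_{(1-\eta)j}]$. By Chernoff's bound and a union bound over $j$, with high probability all the medians $b_j$ do too. Let $v_j$ be the point of that interval nearest to $b_j$.
\end{proof}

Everything from here on is deterministic, given~\eqref{eq:rank}.

\begin{lemma}\label{lem:noise}
Let $p\in[0,2]$ and assume~\eqref{eq:rank}. If $J\subseteq[n]$ and $S\ge0$ satisfy $\|\bx_{-j}\|_2^2\le a_j^{2-p}S$ for all $j\in J$, then
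\begin{equation}\label{eq:noise}
\sum_{j\in J}|b_j^p-v_j^p|\ \le\ \eta\sum_{j\in J}v_j^p+\frac{2\delta H}{\eta}\,S .
\end{equation}
\end{lemma}

\begin{proof}
Fix $j\in J$ and write $b=b_j$, $v=v_j$, and $e=|b-v|$. If $a_j=0$, then $\bx_{-j}=0$ and $b=v$. Otherwise $v\ge a_j>0$. For every $t\ge0$, the number $t^p$ lies between $1$ and $t^2$. Taking $t=b/v$, and then using $2ve\le\eta v^2+e^2/\eta$, we get
\[
|b^p-v^p|\le v^{p-2}|b^2-v^2|\le v^{p-2}(2ve+e^2)\le\eta v^p+\frac2\eta\,v^{p-2}e^2 .
\]
Finally, $v^{p-2}e^2\le a_j^{p-2}\,\delta\|\bx_{-j}\|_2^2/j\le\delta S/j$. Sum over $j\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topk}]
Run Algorithm~\ref{alg:rank} with $\eta=\eps/4$ and $\delta=\eta^2/(2(K+1)H)$, which takes $O(K\eps^{-4}\log^5n)$ bits. Assume~\eqref{eq:rank}, and let
\[
T=\sum_{j\le k}a_j^p,\qquad V=\sum_{j\le k}v_j^p,\qquad\widehat T=\sum_{j\le k}b_j^p .
\]
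Since $a_s$ is nonincreasing in $s$,
\[
T\le V\le\int_0^ka_{(1-\eta)s}^p\,ds=\frac1{1-\eta}\int_0^{(1-\eta)k}a_s^p\,ds\le\frac T{1-\eta}.
\]
For $i\ge j$ we have $a_i^2\le a_j^{2-p}a_i^p$. Together with~\eqref{eq:K} and $ka_k^p\le T$, this shows that for every $j\le k$,
\[
\|\bx_{-j}\|_2^2\le\sum_{j<i\le k}a_i^2+Kka_k^2\le a_j^{2-p}\,(K+1)T .
\]
Lemma~\ref{lem:noise} with $J=[k]$ and $S=(K+1)T$ now gives $|\widehat T-V|\le\eta V+\eta T\le2\eta V$. Therefore
\[
(1-\eps)T\le(1-2\eta)T\le\widehat T\le\frac{1+2\eta}{1-\eta}\,T\le(1+\eps)T.\qedhere
\]
\end{proof}

\begin{remark}
Neither the sketch nor the event~\eqref{eq:rank} depends on $k$ or $p$. One sketch therefore answers simultaneously for all $p\in[0,2]$ and all $k$ that satisfy~\eqref{eq:K}.
\end{remark}

\section{\texorpdfstring{Trimmed-$k$ $F_p$ Moment for $p\in[0,2]$}{Trimmed-k Fp Moment}}\label{sec:trim}

The next theorem has the error bound of~\cite[Theorem~5.1]{LNW}, without condition~\eqref{eq:cond}. The case $k=0$ is the full $F_p$ moment, which Theorem~\ref{thm:topk} covers as the top-$n$ moment with $K=1$.

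\begin{theorem}[Trimmed-$k$ moment, $0\le p\le2$]\label{thm:trim}
Let $\bx\in\Z^n$, $p\in[0,2]$, $1\le k\le n/2$, and $\eps\in(0,1)$. A linear sketch of $O(\eps^{-4}\log^5n)$ bits estimates $W=\sum_{j=k}^{n-k}a_j^p$ with error at most $\eps\bigl(W+k\,a_{(1-\eps)k}^p\bigr)$, with high probability. The same holds if the sum defining $W$ starts at $k+1$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:rank} with $\eta=\eps/6$ and $\delta=\eta^2/(2H)$, and assume~\eqref{eq:rank}. Let $J=\{k,\dots,n-k\}$ and output $\widehat W=\sum_{j\in J}b_j^p$. Put $V=\sum_{j\in J}v_j^p$, $D=k\,a_{(1-\eps)k}^p$, and $S=W+D$.

We first compare $V$ with $W$. Clearly $V\ge W$. By the same integral comparison as before,
\[
\sum_{j=k+1}^{n-k}v_j^p\le\frac1{1-\eta}\int_{(1-\eta)k}^{n-k}a_s^p\,ds\le\frac1{1-\eta}\Bigl(\eta D+\sum_{j=k+1}^{n-k}a_j^p\Bigr).
\]
The remaining term satisfies $v_k^p\le a_k^p+\eta D$. Indeed, $v_k=a_k$ if $\eta k<1$, and $v_k^p\le D/k\le\eta D$ otherwise. Hence $V\le(W+2\eta D)/(1-\eta)\le W+3\eta S\le2S$.

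Next we bound the tails. Only $k$ coordinates come after rank $n-k$, so for $j\in J$,
\[
\|\bx_{-j}\|_2^2\le\sum_{j<i\le n-k}a_i^2+ka_{n-k}^2\le a_j^{2-p}\,S .
\]
Lemma~\ref{lem:noise} gives $|\widehat W-V|\le\eta V+\eta S\le3\eta S$, and so $|\widehat W-W|\le6\eta S=\eps S$. For the sum starting at $k+1$, remove $k$ from $J$ and repeat the argument.
\end{proof}

\section{\texorpdfstring{Trimmed Statistics for $p>2$}{Trimmed Statistics for p>2}}\label{sec:large}

We now recover~\cite[Theorems~6.1 and~6.4]{LNW}, again with no tail assumption in the trimmed case.

\begin{theorem}[Top-$k$ and trimmed-$k$ moments, $p>2$]\label{thm:large}
Let $p>2$. If $\|\bx_{-k}\|_p^p\le Kka_k^p$ with $K\ge1$, then the approximation guarantee of Theorem~\ref{thm:topk} is achieved by a linear sketch of $O(p^2K\eps^{-5}n^{1-2/p}\log^5n)$ bits. For every $\bx$, the guarantee of Theorem~\ref{thm:trim} is achieved with $O(p^2\eps^{-5}n^{1-2/p}\log^5n)$ bits.
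\end{theorem}

Only Lemma~\ref{lem:noise} has to be replaced.

\begin{lemma}\label{lem:large}
Let $p>2$ and $\delta\le\eta/2$. Assume~\eqref{eq:rank} with $\delta'=\delta\eta\,n^{2/p-1}/(8p^2)$ in place of $\delta$. If $\|\bx_{-j}\|_p^p\le S$ for all $j\in J$, then~\eqref{eq:noise} holds.
\end{lemma}

\begin{proof}
Fix $j\in J$ and define $b,v,e$ as before. If $e\le\eta v/(2p)$, then $|b^p-v^p|\le\eta v^p$. Otherwise $|b^p-v^p|\le(v+e)^p\le(4pe/\eta)^p$. H\"older's inequality gives $\|\bx_{-j}\|_2^2\le n^{1-2/p}S^{2/p}$, so
\[
\Bigl(\frac{4pe}{\eta}\Bigr)^p\le\Bigl(\frac{2\delta}{\eta j}\Bigr)^{p/2}S\le\frac{2\delta}{\eta j}\,S .
\]
Sum over $j\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Choose $\eta$ and $\delta$ as in the proof of Theorem~\ref{thm:topk} or~\ref{thm:trim}, and run Algorithm~\ref{alg:rank} with parameters $\eta$ and $\delta'$. This multiplies the space by $O(p^2n^{1-2/p}/\eps)$. The comparisons of $V$ with $T$ and $W$ did not use $p\le2$. In the top-$k$ case, $\|\bx_{-j}\|_p^p\le T+Kka_k^p\le(K+1)T$ for $j\in J$. In the trimmed case, $\|\bx_{-j}\|_p^p\le W+ka_{n-k}^p\le W+D$ for $j\in J$. So Lemma~\ref{lem:large} gives~\eqref{eq:noise} with the same $S$ as before, and both proofs conclude unchanged.
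\end{proof}

\end{document}
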